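\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\biwand}{\mathbin{*\!\!-\!\!*}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\fn}[1]{\mathsf{#1}}
\newcommand{\own}[1]{{\uparrow}(#1)}
\newcommand{\eq}{\mathbin{\texttt{==}}}
\newcommand{\neqq}{\mathbin{\texttt{!=}}}
\newcommand{\also}{\mathbin{\&}}
\newcommand{\has}{\ \kw{contains}\ }
\newcommand{\Null}{\kw{null}}
\newcommand{\This}{\kw{this}}
\newcommand{\PT}{\kw{PointsTo}}
\newcommand{\LS}{\kw{Lockset}}
\newcommand{\inv}{\kw{inv}}
\newcommand{\ls}{\fn{ls}}
\newcommand{\dom}{\fn{dom}\,}
\newcommand{\hc}{\mathit{hc}}
\newcommand{\ts}{\mathit{ts}}

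\title{A Short Soundness Proof for Permission-Based\\
Separation Logic with Threads and Reentrant Locks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short soundness proof for the separation logic of Amighi,
Haack, Huisman and Hurlin: verified multithreaded Java-like programs have no null
errors, data races or monitor errors, and their assertions hold. The whole logic
is covered, including multiple joins, reentrant monitors, wait and notify,
abstract predicates with magic wands, behavioral subtyping and value-parametrized
types.

The original proof rebuilds a Hoare derivation after every execution step. Here a
table records what a thread pays and receives in each kind of step. One induction
shows that verified threads can always pay, and one linear inequality ties the
payments to the actual state.

The published statements need repair: two axioms are unsound for null receivers,
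and the invariant based on derivations is not preserved. Counterexamples are
given, and preservation is proved for a semantic invariant.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Context}

Amighi, Haack, Huisman and Hurlin~\cite{AHHH} adapted concurrent separation
logic~\cite{OHearn} to a language with the classes, threads and monitors of Java.
They establish soundness by subject reduction: each running thread carries a Hoare
derivation, and each step must produce a new one. Their article outlines the
argument and refers to~\cite{HH} and~\cite[Chap.~6]{Hurlin} for the details.
Much of the work in that argument comes from the choice of invariant.
\begin{itemize}
\item Derivations must be normalized, instantiated, and spliced together at
  method calls.
\item The models of formulas have six components. Two of them are global and are
  changed by other threads, so formulas must be shown to survive those changes.
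\item Multiple joins are handled by a symbolic arithmetic of binary fractions
  acting on formulas.
\end{itemize}
The proof in this paper needs none of these three developments.

\subsection{The Proof Informally}

A thread that executes $o.\kw{lock}()$ hands in its lockset $M$. It gets back the
lockset $M+o$ and, if $o\notin M$, the monitor invariant of $o$. Every kind of
step has a description of this form, which we call an \emph{exchange}. A thread is
\emph{safe} if it can pay for its next exchange and is safe again with what it
receives. Safety concerns a single thread, and it follows from the Hoare rules by
the elementary algebra of $*$ and $\wand$.

The global argument is bookkeeping. Each thread and each free initialized monitor
has an account. The sum of the accounts is bounded by the \emph{stock} of the
state: its fields, its unredeemed join permissions and its freshness tokens. A
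step moves amounts between accounts, or changes both sides of the bound equally.
Locksets are left out of the stock. A thread's lockset is read off the lock table
and added to its account only when its own safety is examined. Hence no lockset
can pass to another thread.

\subsection{Contributions}

We prove a preservation theorem (Theorem~\ref{thm:pres}) and deduce the four
soundness theorems of~\cite{AHHH} (Theorem~\ref{thm:main}). No lemma of the
earlier papers is used. The only outside result is the Knaster--Tarski
theorem~\cite{Tarski}, that a monotone map on a complete lattice has a least fixed
point.

Our statements differ from the printed ones in three respects. Each responds to a
counterexample in Appendix~\ref{app}.
\begin{enumerate}
\item Two axioms are restricted to non-null receivers. Without this, the logic
  proves $\kw{false}$.
\item We do not prove preservation for the invariant defined by
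  derivations~\cite[Theorem~2.4]{AHHH}, since that statement is false as printed.
  We prove it for a semantic invariant.
\item The printed forcing relation is not stable under $\kw{commit}$, and we state
  partial correctness for a repaired one. Its clauses have the same form, but
  $\wand$ and $\kw{fa}$ range over a different set of extensions.
\end{enumerate}
Freedom from null errors, data races and monitor errors mentions neither invariant
nor model, so these three conclusions are unchanged. We also obtain two small
extensions: $\kw{initialized}$ may occur negatively, and threads may wake up
spuriously.

\subsection{Earlier Papers and Overview}

The logic was introduced in two parts, for fork and join in~\cite{HH} and for
reentrant locks in~\cite{HHH}. We treat the combined system
of~\cite[Section~4]{AHHH}, which Section~\ref{sec:lang} recalls. The proof
occupies Sections~\ref{sec:formulas} (formulas), \ref{sec:triples} (single
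threads) and~\ref{sec:programs} (whole programs). Section~\ref{sec:related}
credits the techniques we use, and Section~\ref{sec:concl} concludes.

\section{The Java-like Language and its Logic}\label{sec:lang}

\subsection{Syntax}

There are read-only variables $\imath$ (including $\This$ and method parameters),
read-write variables $\ell$, and logical variables $\alpha$ (including class
parameters). Below, $i$ is an integer, $C$ a class, and $N$ a class or interface.
Object identifiers $o$ and the forms $\kw{return}$, $\kw{waiting}$ and
$\kw{resume}$ occur only at run time.
\[
\begin{array}{r@{\ }c@{\ }l}
u,v,w&::=&\Null\mid i\mid\kw{true}\mid\kw{false}\mid o\mid\imath\\
\pi&::=&v\mid\alpha\mid 1\mid\pi/2\mid\kw{nil}\mid\pi\cdot\pi
 \qquad\qquad e\ ::=\ \pi\mid\ell\mid\mathit{op}(\bar e)\\
T,U,V&::=&\kw{void}\mid\kw{int}\mid\kw{bool}\mid\kw{perm}\mid\kw{lockset}
 \mid N\ang{\bar\pi}\\
F,G,H&::=&e\mid\PT(e.f,\pi,e)\mid\kw{Join}(e,\pi)\mid\LS(\pi)\mid e.\kw{fresh}
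 \mid e.\kw{initialized}\\
&\mid&e.P\ang{\bar\pi}\mid e.P@C\ang{\bar\pi}\mid F*F\mid F\wand F\mid F\also F
 \mid F\vee F\mid(\kw{ex}\,T\alpha)F\mid(\kw{fa}\,T\alpha)F\\
c,k&::=&v\mid T\,\ell;c\mid T\,\imath=\ell;c\mid\hc;c\mid\ell=\kw{return}(v);c\\
\hc&::=&\ell=v\mid\ell=\mathit{op}(\bar v)\mid\ell=u.f\mid u.f=v
 \mid\ell=\kw{new}\ C\ang{\bar\pi}\mid\ell=u.m(\bar w)\\
&\mid&\kw{if}(w)\{c\}\kw{else}\{c\}\mid\kw{while}(e)\{c\}\mid\kw{assert}(F)
 \mid\pi.\kw{commit}\\
&\mid&u.\kw{lock}()\mid u.\kw{unlock}()\mid o.\kw{waiting}(j)\mid o.\kw{resume}(j)
 \qquad(j\ge1)
\end{array}
\]
Logical variables occur only in types and specifications, and those in a
$\kw{new}$ command are class parameters. The operators include $\eq$, the boolean
connectives, $C\ \kw{classof}$, $\kw{instanceof}$ and $\kw{contains}$. The value
of an operator depends only on its arguments and on dynamic types. It persists
under allocation, and it exists and is well typed when the arguments are.
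Subtyping is generated by the class and interface headers, with $\kw{Object}$
above all reference types and $\kw{Object}<:\kw{lockset}$.

\paragraph{Class tables.}
Classes declare fields, predicates, axioms and methods. A method has logical
parameters, a precondition and a postcondition. A subclass may give a predicate a
further conjunct and further parameters. Then $P@C$ conjoins the definitions in
$C$ and its superclasses, and takes all their parameters. Unqualified $P$ refers
to the dynamic class, with missing parameters quantified existentially. Cyclic
dependencies between predicates must be positive.

The implicit predicate $\kw{init}$ conjoins $\PT(\This.f,1,\fn{df}(T))$ over the
fields $T\,f$, where $\fn{df}(T)$ is the default value. In $\kw{Thread}$ it adds
$\kw{Join}(\This,1)$. Class $\kw{Object}$ defines $\inv$, and $\kw{Thread}$ defines
$\kw{preFork}$ and $\kw{postJoin}\ang{\kw{perm}\ p}$, all as $\kw{true}$. Writing
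$F\biwand G$ for $(F\wand G)\also(G\wand F)$, class $\kw{Thread}$ has the axiom
\begin{equation}\label{eq:group}
(\kw{fa}\ \kw{perm}\ p)\bigl(\kw{postJoin}\ang p\biwand
\kw{postJoin}\ang{p/2}*\kw{postJoin}\ang{p/2}\bigr).
\end{equation}
The following $\kw{void}$ methods are built in, the first three in $\kw{Thread}$
and the rest in $\kw{Object}$. All except $\kw{run}$ are \emph{native} and cannot
be overridden.
\[
\begin{array}{lll}
&\text{requires}&\text{ensures}\\\hline
\kw{fork}&\LS(S)*\kw{preFork}&\LS(S)\\
\kw{join}&\kw{Join}(\This,p)&\kw{postJoin}\ang p\\
\kw{run}&\LS(\kw{nil})*\kw{preFork}&((\kw{ex}\,S)\LS(S))*\kw{postJoin}\ang1\\
\kw{wait}&\LS(S)*S\has\This*\inv&\LS(S)*\inv\\
\kw{notify},\ \kw{notifyAll}&\LS(S)*S\has\This&\LS(S)
\end{array}
\]

\subsection{Operational Semantics}\label{sec:opsem}

A state $\ang{h,l,\ts}$ has three parts. The finite heap $h$ gives each allocated
object a dynamic type and field values. The pool $\ts$ maps allocated objects to
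threads $x=(s,c)$, each with a stack $s$ of read-write variables. The lock table
$l$ maps allocated objects to $\fn{free}$ or to a holder $t\in\dom\ts$ and a level
$j\ge1$. We write $M_t$ for the bag of objects held by $t$, with their levels as
multiplicities. The initial state for $c$ has one object $\fn{main}$ of type
$\kw{Thread}$, an empty lock table, and the thread $(\emptyset,c)$ at $\fn{main}$.

Bound variables may be renamed. The command $\ell\leftarrow c;k$ replaces the
final value $v$ of $c$ by $\ell=\kw{return}(v);k$, avoiding capture. The command
$c;k$ abbreviates $\kw{void}\ \ell;\ell\leftarrow c;k$ for a new $\ell$. We write
$\fn{body}(o,m,\bar w)$ for the body of $m$ in the dynamic type of $o$, with
class parameters, $\This$ and ordinary parameters substituted.

\paragraph{Silent steps.}
These change only the thread, and read only dynamic types from the heap.
\[
\begin{array}{lcll}
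(s,T\,\ell;c)&\to&(s[\ell\mapsto\fn{df}(T)],c)&\ell\notin\dom s\\
(s,T\,\imath=\ell;c)&\to&(s,c[s(\ell)/\imath])\\
(s,\ell=\kw{return}(v);k)&\to&(s,\ell=v;k)\\
(s,\ell=e;k)&\to&(s[\ell\mapsto d],k)&e\text{ evaluates to }d\\
(s,\kw{if}(w)\{c\}\kw{else}\{c'\};k)&\to&(s,c;k)\text{ or }(s,c';k)
 &w\text{ true or false}\\
(s,\kw{while}(e)\{c\};k)&\to&(s,c;\kw{while}(e)\{c\};k)\text{ or }(s,k)
 &e\text{ true or false}\\
(s,\ell=o.m(\bar w);k)&\to&(s,\ell\leftarrow\fn{body}(o,m,\bar w);k)
 &m\text{ not native}\\
(s,o.\kw{waiting}(j);k)&\to&(s,k)
\end{array}
\]

\paragraph{Other steps.}
Let $t$ be the acting thread. It continues with the rest $k$ of its command
unless stated otherwise.
\begin{itemize}
\item Field accesses read and write $h$. A $\kw{new}$ allocates an object with
  default fields and a free lock, and stores it in $\ell$. Both $\kw{assert}$ and
  $\kw{commit}$ do nothing.
\item $o.\kw{lock}()$ needs $o$ free or held by $t$, and raises the level by one.
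  $o.\kw{unlock}()$ needs $o$ held by $t$ and lowers the level by one, freeing $o$
  at zero. $o.\kw{resume}(j)$ needs $o$ free and takes it at level $j$.
\item $\ell=o.\kw{wait}()$ needs $o$ held by $t$, say at level $j$. It frees $o$
  and continues with $o.\kw{waiting}(j);\allowbreak o.\kw{resume}(j);k$. Calls of
  $\kw{notify}$ and $\kw{notifyAll}$ need $o$ held by $t$, and do nothing.
\item $\ell=o.\kw{fork}()$ needs $o\notin\dom\ts$ and adds the thread
  $(\emptyset,\fn{body}(o,\kw{run}))$ at $o$. $\ell=o.\kw{join}()$ needs the
  command of thread $o$ to be a value. Both continue with $\ell=\Null;k$.
\end{itemize}
In~\cite{AHHH}, $\kw{waiting}$ is removed only during a notification by another
thread. We allow its removal at any time. Each original step is then one or two of
ours, so our results apply to the original semantics.

\subsection{Verification}

\paragraph{Proof theory.}
The judgment $\Gamma;\bar F\vdash G$ is natural deduction for affine linear logic,
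with multiplicative $*,\wand$, additive $\also,\vee$, and typed quantifiers. Write
$F\ \kw{ispartof}\ G$ for $G\wand F*(F\wand G)$. The axioms are $\kw{true}$,
$\kw{false}\wand F$, the laws of equality and of bag membership, and the
well-typed instances of the following.
{\small\[
\begin{array}{ll}
\text{(Split/Merge)}&\PT(e.f,\pi,e')\biwand\PT(e.f,\pi/2,e')*\PT(e.f,\pi/2,e'),
 \text{ and so for }\kw{Join}\\
\text{(Unique Value)}&F\wand F*e'\eq e''\quad\text{for }
 F=\PT(e.f,\pi,e')\also\PT(e.f,\pi',e'')\\
\text{(Copyable)}&(F\also G)\wand F*G\quad
 \text{for $G$ an expression or $e.\kw{initialized}$}\\
\text{(Substitutivity)}&F[e/z]*e\eq e'\wand F[e'/z]\\
\text{(Well-typed)}&(\kw{ex}\,T\alpha)\,e\eq\alpha\quad\text{if }\Gamma\vdash e:T\\
\text{(Semantic Validity)}&e_1*e_2\wand e\quad
 \text{if $e_1,e_2$ imply $e$ in all heaps, for all well-typed values}\\
\text{(Null Receiver)}&\Null.P\ang{\bar\pi}\quad\text{and}\quad\Null.P@C\ang{\bar\pi}\\
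\text{(Open/Close)}&\This.P@C\ang{\bar\pi,\bar\pi'}\biwand F*\This.P@D\ang{\bar\pi}\\
\text{(Missing Parameters)}&\pi.P\ang{\bar\pi}\biwand
 (\kw{ex}\,\bar T\bar\alpha)\,\pi.P\ang{\bar\pi,\bar\alpha}\\
\text{(Dynamic Type)}&\pi.P@C\ang{\bar\pi}\ \kw{ispartof}\ \pi.P\ang{\bar\pi}\\
\text{(Monotonic)}&\pi.P@D\ang{\bar\pi}\ \kw{ispartof}\ \pi.P@C\ang{\bar\pi,\bar\pi'}
 \quad\text{for $C$ a subclass of $D$}\\
\text{(Known Type)}&\pi.P@C\ang{\bar\pi}*C\ \kw{classof}\ \pi\wand\pi.P\ang{\bar\pi}\\
\text{(Class)}&\pi\neqq\Null\wand\fn{axiom}(T)[\pi/\This]\quad
 \text{if }\Gamma\vdash\pi:T
\end{array}
\]}%
In (Open/Close), $F$ is the instantiated definition of $P$ in $C$, which is
$\kw{true}$ if $C$ only inherits $P$. Class $D$ is the direct superclass, and the
last factor is absent if $D$ has no $P$. The formula $\fn{axiom}(T)$ is the
$*$-conjunction of the axioms of $T$ and its supertypes.

\paragraph{Hoare triples.}
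We display $\Gamma$ only where it changes. All parts of a rule are well typed. In
particular, arguments have their declared types, and what is assigned to $\ell$
has type $\Gamma(\ell)$. The basic rules are these.
{\small\[
\begin{array}{l@{\quad}l}
\text{(Assign)}&\{\kw{true}\}\ \ell=e\ \{\ell\eq e\}\qquad
 (e\text{ is }v\text{ or }\mathit{op}(\bar v))\\
\text{(Get)}&\{\PT(u.f,\pi,w)\}\ \ell=u.f\ \{\PT(u.f,\pi,w)*\ell\eq w\}\\
\text{(Fld Set)}&\{(\kw{ex}\,T\alpha)\PT(u.f,1,\alpha)\}\ u.f=w\ \{\PT(u.f,1,w)\}\\
\text{(New)}&\{\kw{true}\}\ \ell=\kw{new}\ C\ang{\bar\pi}\
 \{\ell.\kw{init}*C\ \kw{classof}\ \ell*\ell.\kw{fresh}*\circledast_u\,\ell\neqq u\}\\
\text{(Assert)}&\{F\}\ \kw{assert}(G)\ \{F\}\qquad\text{if }F\vdash G\\
\text{(Commit)}&\{\LS(\pi')*\pi.\inv*\pi.\kw{fresh}\}\ \pi.\kw{commit}\\
&\qquad\{\LS(\pi')*{!}(\pi'\has\pi)*\pi.\kw{initialized}\}\\
\text{(Lock)}&\{\LS(\pi)*{!}(\pi\has u)*u.\kw{initialized}\}\ u.\kw{lock}()\
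 \{\LS(u\cdot\pi)*u.\inv\}\\
\text{(Re-Lock)}&\{\LS(u\cdot\pi)\}\ u.\kw{lock}()\ \{\LS(u\cdot u\cdot\pi)\}\\
\text{(Unlock)}&\{\LS(u\cdot\pi)*u.\inv\}\ u.\kw{unlock}()\ \{\LS(\pi)\}\\
\text{(Re-Unlock)}&\{\LS(u\cdot u\cdot\pi)\}\ u.\kw{unlock}()\ \{\LS(u\cdot\pi)\}\\
\text{(Call)}&\{u\neqq\Null*F\}\ \ell=u.m(\bar w)\
 \{(\kw{ex}\,U\alpha)(\alpha\eq\ell*G[\alpha/\kw{result}])\}
\end{array}
\]}%
In (New), $u$ ranges over the read-only variables of reference type. In (Call),
$F,G,U$ are the precondition, postcondition and result type of $m$ in a static
type of $u$, instantiated with $u$, $\bar w$ and well-typed logical arguments.

The postcondition $Q=(U\alpha)G$ of a command binds its result. We write just $G$
for an ignored $\kw{void}$ result. The set $\fn{writes}(c)$ contains the free
variables that $c$ assigns.
{\small
\begin{gather*}
\frac{\{F\}\hc\{G\}\quad\fn{fv}(H)\cap\fn{writes}(\hc)=\emptyset}
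 {\{F*H\}\hc\{G*H\}}\,\text{(Frame)}\qquad
\frac{F\vdash F'\quad\{F'\}\hc\{G'\}\quad G'\vdash G}{\{F\}\hc\{G\}}
 \,\text{(Consequence)}\\[1ex]
\frac{\Gamma,\alpha{:}T\vdash\{F\}\hc\{G\}}
 {\{(\kw{ex}\,T\alpha)F\}\hc\{(\kw{ex}\,T\alpha)G\}}\,\text{(Exists)}\qquad
\frac{\{F*w\}c\{G\}\quad\{F*{!}w\}c'\{G\}}
 {\{F\}\kw{if}(w)\{c\}\kw{else}\{c'\}\{G\}}\,\text{(If)}\\[1ex]
\frac{\{F\also e\}c\{F\}}{\{F\}\kw{while}(e)\{c\}\{F\also{!}e\}}\,\text{(While)}\qquad
\frac{F\vdash G[w/\alpha]\quad w:U}{\{F\}w\{(U\alpha)G\}}\,\text{(Val)}\qquad
\frac{\{F\}\hc\{H\}\quad\{H\}c\{Q\}}{\{F\}\hc;c\{Q\}}\,\text{(Seq)}\\[1ex]
\frac{\Gamma,\ell{:}T\vdash\{F*\ell\eq\fn{df}(T)\}c\{Q\}\quad\ell\notin F,Q}
 {\{F\}T\,\ell;c\{Q\}}\,\text{(Dcl)}\quad
\frac{\ell:T\quad\Gamma,\imath{:}T\vdash\{F*\imath\eq\ell\}c\{Q\}\quad\imath\notin F,Q}
 {\{F\}T\,\imath=\ell;c\{Q\}}\,\text{(Fin Dcl)}
\end{gather*}}

\paragraph{Verified classes.}
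A class table is \emph{verified} if it is well typed, redeclares no field, only
extends predicate signatures, and satisfies the following conditions. Each is read
in the context of the class parameters and $\This$.
\begin{itemize}
\item[(V1)] For each method with body $c$, contract $F,G$ and result type $U$, the
  triple $\{F*\This\neqq\Null\}\,c\,\{(U\,\kw{result})G\}$ is derivable, with the
  method's logical and ordinary parameters added to the context.
\item[(V2)] A type has every predicate and method of its declared supertypes.
  Suppose a method has logical parameters $\bar T'\bar\alpha$, parameters
  $\bar V'\bar\imath$, result type $U'$ and contract $F',G'$ in the supertype.
  Let these be $(\bar T\bar\alpha,\bar T''\bar\beta)$, $\bar V\bar\imath$, $U$ and
  $F,G$ in the subtype. Then $\bar T'<:\bar T$, $\bar V'<:\bar V$, $U<:U'$, and
  \[\kw{true}\vdash(\kw{fa}\,\bar T'\bar\alpha)(\kw{fa}\,\bar V'\bar\imath)
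  \bigl(F'\wand(\kw{ex}\,\bar T''\bar\beta)
  (F*(\kw{fa}\,U\,\kw{result})(G\wand G'))\bigr).\]
\item[(V3)] For each class $C\ang{\bar\alpha}$, the judgment
  $C\ \kw{classof}\ \This\vdash\fn{axiom}(C\ang{\bar\alpha})$ is derivable without
  (Class).
\end{itemize}
A \emph{verified program} is a verified class table together with a closed command
$c$ such that $\{\kw{true}\}c\{\kw{true}\}$ or $\{\LS(\kw{nil})\}c\{\kw{true}\}$ is
derivable. From now on a verified class table is fixed.

\subsection{Corrections and Conventions}

We have corrected two axioms. The guard in (Class) is new. Also, (Open/Close)
applies only to $\This$, so it is unavailable in the main command, whose receiver
in~\cite{AHHH} is $\Null$.

Elsewhere we have filled in points that~\cite{AHHH} leaves implicit or misprints.
The variance conditions in (V2) are the usual ones, and (V3) makes an informal
definition precise. The superclass in (Open/Close) follows the main text rather
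than the appendix. (Semantic Validity) ranges over permissions and locksets too.
Names of native methods are reserved. Finally, the default body $\Null$ of
$\kw{Thread}.\kw{run}$ cannot establish $\kw{postJoin}\ang1$ for an unknown
subclass. We allow it to be exempt from (V1) if no class inheriting it extends
$\kw{postJoin}$.

\section{Validity of Resource Formulas}\label{sec:formulas}

\subsection{Worlds and Resources}

\paragraph{Values and worlds.}
Semantic values $d$ are $\Null$, integers, booleans, objects, permissions
$q=2^{-i}$ with $i\ge0$, and finite bags of objects and $\Null$. We identify a
one-element bag with its element, and a closed $\pi$ with its value.

A \emph{world} $W=(\tau,I)$ consists of a finite map $\tau$ from objects to
dynamic types and a set $I\subseteq\dom\tau$ of initialized objects. We require
that $\tau$ can be built one object at a time, each with a class type whose
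parameters are well typed in the part already built. In $W$, a value $d$ has a
closed reference type $T$ if $d=\Null$ or $\tau(d)<:T$. The type $\kw{lockset}$
contains the bags over $\dom\tau\cup\{\Null\}$, and $\kw{void}$ contains only
$\Null$. The other types have their evident meaning. Worlds are ordered by
inclusion. Typing and the evaluation of expressions persist along this order.

\paragraph{Resources.}
A \emph{chunk} is one of $(o.f\mapsto d)$, $\fn{join}(o)$, $\fn{fresh}(o)$ or
$\ls(M)$, where $M$ is a bag. A \emph{resource} is a finite linear combination of
chunks with nonnegative coefficients. Resources are added and compared pointwise.
A resource is \emph{consistent} if its coefficients are at most $1$, it mentions
at most one value for each $o.f$, and it mentions at most one $\ls$ chunk.

\paragraph{Propositions.}
A \emph{proposition} is a set of pairs $(W,r)$, with $r$ consistent, that is
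upward closed in both components. Let $\top$ contain all such pairs, and let
$\own a$ contain those with $a\le r$. Put
\begin{align*}
X*Y&=\{(W,r)\mid r=a+b\text{ for some }(W,a)\in X,\ (W,b)\in Y\},\\
X\wand Y&=\{(W,r)\mid(W',r+a)\in Y\text{ whenever }W'\ge W,\ (W',a)\in X
 \text{ and }r+a\text{ is consistent}\}.
\end{align*}
A \emph{fact} $[\varphi]$ is the proposition given by a persistent condition
$\varphi$ on the world alone, such as $[o\in I]$, $[d:T]$, or $[e\Downarrow d]$
for ``$e$ evaluates to $d$''.

Propositions are closed under arbitrary unions and intersections. Since a resource
below a consistent one is consistent, the definitions give the usual laws
directly. The operation $*$ is associative and commutative, has unit $\top$, and
distributes over unions. Moreover
\begin{equation}\label{eq:laws}
\begin{gathered}
X*Y\subseteq Z\iff X\subseteq Y\wand Z,\qquad X*Y\subseteq X,\\
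\own a*\own b=\own{a+b},\qquad[\varphi]*X=[\varphi]\cap X.
\end{gathered}
\end{equation}
In particular, facts may be copied freely.

\subsection{Meaning of Formulas}

Let $\eta$ assign values to variables. We define $\sem F\eta$, dropping $\eta$
when it is clear. The connectives $*,\wand,\also,\vee$ denote $*,\wand,\cap,\cup$.
Further, $\sem e=[e\Downarrow\kw{true}]$ and
\[
\sem{(\kw{ex}\,T\alpha)F}\eta=\bigcup_d\,[d:T]*\sem F\eta[\alpha\mapsto d],\qquad
\sem{(\kw{fa}\,T\alpha)F}\eta=\bigcap_d\,\bigl([d:T]\wand\sem F\eta[\alpha\mapsto d]\bigr).
\]
Any other atom holds at $(W,r)$ if its arguments evaluate in $W$ to one of the
forms below and $(W,r)$ lies in the listed proposition. We reuse the atom as the
name of that proposition.
\[
\begin{array}{ll@{\qquad}ll}
\PT(o.f,q,d)&\own{q\,(o.f\mapsto d)}&o.\kw{fresh}&\own{\fn{fresh}(o)}\\
\kw{Join}(o,q)&\own{q\,\fn{join}(o)}&o.\kw{initialized}&[o\in I]\\
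\LS(M)&L(M):=\own{\ls(M)}*[M\subseteq I]&\Null.P\ang{\bar d},\ \Null.P@C\ang{\bar d}&\top
\end{array}
\]
For predicates with an object as receiver, put
\begin{align}
o.P@C\ang{\bar d}&=\circledast_D\,B(o,P,D,\bar d|_D),\label{eq:qual}\\
o.P\ang{\bar d}&=\textstyle\bigcup_{C,\bar d'}\,[C\text{ is the class of }o]*
 [\bar d'\text{ well typed}]*o.P@C\ang{\bar d,\bar d'},\label{eq:unqual}\\
B(o,P,D,\bar d)&=\textstyle\bigcup_{\bar d_0}\,[o:D\ang{\bar d_0}]*\sem{F_{P,D}}.
 \label{eq:body}
\end{align}
In~\eqref{eq:qual}, $D$ ranges over $C$ and its superclasses that have $P$, and
$\bar d|_D$ is the prefix of parameters known in $D$. In~\eqref{eq:unqual},
$\bar d'$ supplies the remaining parameters of $P$ in the dynamic type of $o$.
In~\eqref{eq:body}, $F_{P,D}$ is the definition of $P$ in $D$, evaluated with
receiver $o$, class parameters $\bar d_0$ and arguments $\bar d$. A world admits
at most one such $\bar d_0$.

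Equation~\eqref{eq:body} is recursive in $B$. Group the predicate names by mutual
dependency and treat the groups in dependency order. Within a group all
occurrences are positive, so the right side is monotone. We take its least fixed
point.

Let $\sem\Gamma\eta$ be the fact that each variable of $\Gamma$ has a value of its
type, and that $\This$, if present, is not $\Null$. Put
$\sem{\Gamma;F}=\sem\Gamma*\sem F$.

\begin{lem}[Expressions]\label{lem:exp}
\begin{enumerate}
\item[(a)] If $\Gamma\vdash e:T$, then $e$ evaluates to a value of type $T$ wherever
  $\sem\Gamma\eta$ holds.
\item[(b)] $\sem F\eta$ depends only on the free variables of $F$. In worlds where
  $e\Downarrow d$, the propositions $\sem{F[e/z]}\eta$ and
  $\sem F\eta[z\mapsto d]$ agree.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is by induction on typing. Variables are covered by $\sem\Gamma$,
literals by definition, and operators by assumption. Subsumption is sound because
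subtyping is transitive and closed under instantiation. Part (b) is by induction
on $F$: each clause at $W$ inspects only worlds above $W$, where $e\Downarrow d$
still holds.
\end{proof}
As class headers are well typed, part (a) shows that in any world all supertypes
of $\tau(o)$ have well-typed parameters.

\subsection{Soundness of the Proof Theory}

\begin{thm}[Soundness of Logical Consequence]\label{thm:cons}
If $\Gamma;F_1,\dots,F_n\vdash G$, then
$\sem\Gamma*\sem{F_1}*\dots*\sem{F_n}\subseteq\sem G$ for every $\eta$.
\end{thm}
\begin{proof}
We use induction on the derivation, at first without (Class). The propositional
rules are the laws above. The quantifier rules follow from these and
Lemma~\ref{lem:exp}.

The axioms for $\kw{true}$, $\kw{false}$, equality and bags hold by definition, as
do (Semantic Validity) and (Null Receiver). (Split/Merge) and (Copyable) are the
last two laws in~\eqref{eq:laws}. (Unique Value) holds by consistency.
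(Well-typed) and (Substitutivity) are the two parts of Lemma~\ref{lem:exp}.

(Open/Close) splits the first factor off~\eqref{eq:qual} and
applies~\eqref{eq:body}, using that $\This$ is an object. The other four predicate
axioms are trivial for a null receiver, since all types are inhabited. For an
object, (Missing Parameters) and (Known Type) can be read off~\eqref{eq:unqual}.
For (Monotonic), \eqref{eq:qual} gives
$o.P@C\ang{\bar d,\bar d'}=Z*o.P@D\ang{\bar d}$ for some $Z$, and then
$Z\subseteq o.P@D\ang{\bar d}\wand o.P@C\ang{\bar d,\bar d'}$. The same argument,
applied to each term of~\eqref{eq:unqual} with its two facts included in $Z$,
gives (Dynamic Type).

Now let $o$ have type $T$ and dynamic type $T_o$. By (V3) and what we have just
shown, $\fn{axiom}(T_o)$ holds of $o$. It contains the conjuncts of
$\fn{axiom}(T)$, each of which thus holds with every resource. So (Class) is
valid, and the induction goes through with it included.
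\end{proof}

Multiple joins need just one consequence of this theorem. For a dyadic number
$p=j2^{-i}\ge0$, define
\[
\fn{Share}_o(p)=[o:\kw{Thread}]*
\underbrace{o.\kw{postJoin}\ang{2^{-i}}*\dots*o.\kw{postJoin}\ang{2^{-i}}}_{j}.
\]
By~\eqref{eq:group}, replacing $(i,j)$ by $(i+1,2j)$ changes nothing, so this is
well defined. Passing to a common denominator gives
\begin{equation}\label{eq:share}
\fn{Share}_o(p+p')=\fn{Share}_o(p)*\fn{Share}_o(p').
\end{equation}

\section{Validity of Hoare Triples}\label{sec:triples}

\subsection{Safe Threads}

Let $\rho$ range over assignments to read-only and logical variables, and write
$\rho s$ for its union with a stack. In $c[\rho]$ and $F[\rho]$ we substitute only
read-only variables and class parameters, as the operational semantics does. Let
$\fn{Holds}(F,s)$ be the union of all $\sem{\Gamma;G}\rho s$ such that $G$ is well
typed in $\Gamma$ and $G[\rho]=F$. It says that $F$ holds for some well-typed
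values of its remaining logical variables.

An \emph{exchange} for a thread $x$ consists of a payment $X$ and a receipt $Y(x')$
for each successor $x'$. Table~\ref{tab} lists them all. It uses
\[
\fn{Inv}(o,M)=\begin{cases}\top&\text{if }o\in M\\o.\inv&\text{otherwise}\end{cases}
\qquad
\fn{all}(o)=\fn{join}(o)+\fn{fresh}(o)+\sum_{T f}(o.f\mapsto\fn{df}(T)),
\]
where the sum is over the fields of the class being instantiated.

\begin{table}[ht]
\footnotesize
\[
\begin{array}{llll}
\text{head of }x&\text{payment }X&\text{successor }x'&\text{receipt }Y(x')\\\hline
\text{silent form}&\top&\text{any}&[x\to x']\\
\kw{assert}(F)&\text{any }Z\subseteq\fn{Holds}(F,s)&(s,k)&Z\\
\ell=o.f&\own{q\,(o.f\mapsto d)}&(s[\ell\mapsto d],k)&X\\
\ell=o.\kw{notify}(),\ \ell=o.\kw{notifyAll}()&L(M+o)&(s,k)&X\\\hline
o.f=d&\own{o.f\mapsto d'}&(s,k)&\own{o.f\mapsto d}\\
\ell=\kw{new}\ C\ang{\bar d}&[\bar d\text{ well typed}]*[O\subseteq\dom\tau]
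 &(s[\ell\mapsto o],k),\ o\notin O&[\tau(o)=C\ang{\bar d}]*\own{\fn{all}(o)}\\
\pi.\kw{commit}&L(M)*o.\inv*o.\kw{fresh}&(s,k)&L(M)*[o\in I\setminus M]\\
o.\kw{lock}()\ (j=1),\ o.\kw{resume}(j)&L(M)*[o\in I]&(s,k)&L(M+jo)*\fn{Inv}(o,M)\\
o.\kw{unlock}()&L(M+o)*\fn{Inv}(o,M)&(s,k)&L(M)\\
\ell=o.\kw{wait}()&L(M+jo)*o.\inv,\ o\notin M&(s,k_j)&L(M)\\
\ell=o.\kw{fork}()&L(M)*[o:\kw{Thread}]*o.\kw{preFork}&(s,\ell=\Null;k)&L(M)\\
\ell=o.\kw{join}()&\own{q\,\fn{join}(o)}&(s,\ell=\Null;k)&o.\kw{postJoin}\ang q
\end{array}
\]
\caption{Exchanges of a thread $x$ with stack $s$ and continuation $k$. A silent
form is a left-hand side of a silent step in Section~\ref{sec:opsem}, and $k_j$ is
$o.\kw{waiting}(j);o.\kw{resume}(j);k$ with $j\ge1$. Parameters of the payment that
are not fixed by $x$ may be chosen freely. For unlisted $x'$, the receipt is empty.}
\label{tab}
\end{table}

\begin{defi}[Safety]
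Fix a proposition $\Phi$, to hold at termination. Put $S_0(x)=\top$ and
$S_{n+1}(s,v)=\Phi$ for values $v$. For all other threads,
\[
S_{n+1}(x)=\bigcup_{(X,Y)}\ X*\bigcap_{x'}\bigl(Y(x')\wand S_n(x')\bigr),
\]
where $(X,Y)$ ranges over the exchanges of $x$. We write $S_n^\Phi$ when $\Phi$
matters.
\end{defi}
By induction, $S_{n+1}\subseteq S_n$. So each exchange gives the rule
\begin{equation}\label{eq:step}
R*Y(x')\subseteq S_n(x')\text{ for all }x'\quad\Longrightarrow\quad
X*R\subseteq S_{n+1}(x)\subseteq S_n(x).
\end{equation}
For example, two silent steps give
\begin{equation}\label{eq:ret}
S_n(s[\ell\mapsto d],k)\subseteq S_n(s,\ell=d;k)\subseteq S_n(s,\ell=\kw{return}(d);k).
\end{equation}

\subsection{Meaning of Triples}

Write $s\leadsto_c s'$ if $\dom s\subseteq\dom s'$ and the two stacks agree on
$\dom s\setminus\fn{writes}(c)$. A \emph{context} $E$ is either the hole $[\cdot]$
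or $\ell\leftarrow[\cdot];k$.

\begin{defi}[Validity]
The triples $\Gamma\vdash\{F\}\hc\{G\}$ and $\Gamma\vdash\{F\}c\{(U\alpha)G\}$ are
\emph{$n$-valid} if, respectively, for all $\rho,s,k,E$,
\begin{align}
\sem{\Gamma;F}\rho s*\bigcap_{s\leadsto_{\hc}s'}
 \bigl(\sem{\Gamma;G}\rho s'\wand S_n(s',k)\bigr)
 &\subseteq S_n(s,\hc[\rho];k),\label{eq:head}\\
\sem{\Gamma;F}\rho s*\bigcap_{s\leadsto_c s',\ d}
 \bigl(\sem{\Gamma,\alpha{:}U;G}\rho[\alpha\mapsto d]s'\wand S_n(s',E[d])\bigr)
 &\subseteq S_n(s,E[c[\rho]]).\label{eq:cmd}
\end{align}
\end{defi}
In both cases we call the intersection $K$. It says that the continuation is safe
once it is given the postcondition.

\begin{lem}[Blocks]\label{lem:block}
If $\{F\}c\{G\}$ is $n$-valid, then~\eqref{eq:head} holds with $c$ in place of $\hc$.
\end{lem}
\begin{proof}
The command $c[\rho];k$ first declares some $\ell\notin\dom s$, which we may take
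to be outside $\Gamma$. Apply~\eqref{eq:cmd} to the stack $s[\ell\mapsto\Null]$
and the context $\ell\leftarrow[\cdot];k$. If $s[\ell\mapsto\Null]\leadsto_c s'$,
then $s\leadsto_c s'[\ell\mapsto d]$, and $\sem{\Gamma;G}$ does not depend on
$\ell$. Conclude by~\eqref{eq:ret}.
\end{proof}

\subsection{Method Calls}

Let the closed type $T$ have a method $m$ with logical parameters
$\bar T\bar\alpha$, parameters $\bar V\bar\imath$, result type $U$ and contract
$F,G$. For a family of propositions $\Psi(d)$, define
\[
\fn{Call}_T(o,m,\bar w,\Psi)=\bigcup_{\bar d}\,[\bar d:\bar T]*[\bar w:\bar V]*\sem F*
\bigcap_d\bigl([d:U]*\sem G\wand\Psi(d)\bigr).
\]
Here $\This,\bar\alpha,\bar\imath,\kw{result}$ are assigned $o,\bar d,\bar w,d$,
and the class parameters are those of $T$.

\begin{lem}[Dynamic Dispatch]\label{lem:call}
Let $T_o<:T$, and put $Z=[\tau(o)=T_o]*\fn{Call}_T(o,m,\bar w,\Psi)$.
\begin{enumerate}
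\item[(a)] $Z\subseteq\fn{Call}_{T_o}(o,m,\bar w,\Psi)$.
\item[(b)] Suppose that $m$ is not native, that all derivable triples are
  $n$-valid, and that $\Psi(d)\subseteq S_n(s',E[d])$ for all $d$ and
  $s'\supseteq s$. Then $Z\subseteq S_n(s,E[\fn{body}(o,m,\bar w)])$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A chain of declared supertypes leads from $T_o$ to $T$, so it suffices to
treat one link. Use the notation of (V2), and fix well-typed arguments for the
supertype. By Theorem~\ref{thm:cons}, wherever $\tau(o)=T_o$,
\[
\sem{F'}\subseteq\bigcup_{\bar d'}\,[\bar d':\bar T'']*\sem F*
\bigcap_d\bigl([d:U]*\sem G\wand\sem{G'}\bigr).
\]
Multiply by $\bigcap_d([d:U']*\sem{G'}\wand\Psi(d))$ and compose the wands. The
variance conditions supply the required typing facts.

(b) By (a), we may use the contract of the declaration that supplies the body. Its
triple from (V1) is $n$-valid. Apply~\eqref{eq:cmd} with $\rho$ the assignment in
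the definition of $\fn{Call}$. The fact $\sem\Gamma$ holds because the class
parameters and arguments are well typed and $o$ is an object of the declaring
class. The body has no free read-write variables, so $s\leadsto s'$ just means
$s\subseteq s'$. This gives the claim.

If the body is the exempt default of $\kw{run}$, then $o.\kw{postJoin}\ang1$ holds
trivially. So the precondition implies the postcondition, and
$Z\subseteq\Psi(\Null)\subseteq S_n(s,E[\Null])$.
\end{proof}

\subsection{Soundness of the Hoare Rules}

\begin{thm}[Soundness of Hoare Triples]\label{thm:hoare}
Every derivable triple is $n$-valid, for all $n$ and $\Phi$.
\end{thm}
\begin{proof}
Fix $\Phi$. We use induction on $n$, the case $n=0$ being trivial, and an inner
induction on the height of the derivation. Only (While) and (Call) use the outer
hypothesis.

\emph{Basic rules other than (Call).}
Apply~\eqref{eq:step} to the matching row of Table~\ref{tab}, with $R$ consisting
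of $K$ and the facts in the precondition. We check that the precondition provides
the payment, and that the receipt provides $\sem{\Gamma;G}$ for the new stack.
That stack is well typed by Lemma~\ref{lem:exp}(a).
\begin{itemize}
\item For (Assign), the receipt says that $\ell$ has the value of $e$. For (Get),
  (Fld Set) and (Commit), the row restates the rule.
\item For (Assert), take $Z=\sem{\Gamma;F}\rho s$ and use Theorem~\ref{thm:cons}.
\item For (New), let $O$ be the set of objects denoted by the variables $u$. They
  are allocated by $\sem\Gamma$, and $o\notin O$ gives the inequalities. Given the
  type of $o$, unfolding $\kw{init}$ shows
  $\own{\fn{all}(o)}\subseteq o.\kw{init}*o.\kw{fresh}$.
\item For the lock rules, let $o$ be the value of $u$. In (Lock) and (Unlock), take
  for $M$ the value of $\pi$. We have $\fn{Inv}(o,M)=o.\inv$ in the former, and
  $o.\inv\subseteq\fn{Inv}(o,M)$ suffices in the latter. In (Re-Lock) and
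  (Re-Unlock), take the value of $u\cdot\pi$, so that $\fn{Inv}(o,M)=\top$. In all
  four cases the precondition gives $o\in I$.
\end{itemize}

\emph{Structural rules.}
(Consequence) follows from Theorem~\ref{thm:cons}. In (Frame), $\sem H$ is the
same for $s$ and $s'$, and $\sem H*(\sem{\Gamma;G*H}\wand S)\subseteq
\sem{\Gamma;G}\wand S$ for any $S$. In (Exists), apply the hypothesis to
$\rho[\alpha\mapsto d]$ for each witness $d$. This does not change $\hc[\rho]$.

\emph{(Val) and (Seq).}
For (Val), use Theorem~\ref{thm:cons} and the component of $K$ with $s'=s$ and $d$
the value of $w$. For (Seq), note that $E[\hc;c]=\hc;E[c]$. Whenever
$s\leadsto_{\hc}s'\leadsto_c s''$, we have $s\leadsto_{\hc;c}s''$. So the
hypothesis for $c$ gives
$K\subseteq\sem{\Gamma;H}\rho s'\wand S_n(s',E[c[\rho]])$ for each such $s'$. Now
apply the hypothesis for $\hc$.

\emph{Declarations.}
These also commute with $E$. Take the silent step, after renaming the bound
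variable in the derivation to the one the step uses. Apply the hypothesis to
$s[\ell\mapsto\fn{df}(T)]$ for (Dcl), and to $\rho[\imath\mapsto s(\ell)]$ for (Fin
Dcl). The new variable is well typed and occurs in neither $F$ nor $Q$. For (Dcl),
note also that $\ell\notin\dom s$, so $s[\ell\mapsto\fn{df}(T)]\leadsto_c s'$
implies $s\leadsto_{T\ell;c}s'$.

\emph{(If) and (While).}
For (If), take the silent step and apply Lemma~\ref{lem:block} to the chosen
branch. For (While), the silent step leaves a goal at level $n-1$. If the guard is
false, use $K$ with $s'=s$. If it is true, let $k'$ be the loop followed by $k$.
The conclusion of the rule is $(n-1)$-valid and $\leadsto_c$ is transitive. Hence
$K\subseteq\sem{\Gamma;F}\rho s'\wand S_{n-1}(s',k')$ whenever $s\leadsto_c s'$.
Apply Lemma~\ref{lem:block} to the premise, at level $n-1$, with continuation $k'$.

\emph{(Call).}
The receiver is an object $o$ whose dynamic type is a subtype of the static type
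$T$. Put $\Psi(d)=\bigcap_{s'\supseteq s}S_n(s'[\ell\mapsto d],k)$. By
Lemma~\ref{lem:exp}, the left side of~\eqref{eq:head} is contained in
$\fn{Call}_T(o,m,\bar w,\Psi)$, where $\bar w$ now denotes the argument values. If
$m$ is not native, take the silent step and apply Lemma~\ref{lem:call}(b) at level
$n-1$, with $E=\ell\leftarrow[\cdot];k$. Its hypothesis on $\Psi$ holds
by~\eqref{eq:ret}.

If $m$ is native, Lemma~\ref{lem:call}(a) gives its built-in contract. The result
type is $\kw{void}$, so $s(\ell)=\Null$ already. Thus $\Psi(\Null)$ is contained
in both $S_n(s,k)$ and $S_n(s,\ell=\Null;k)$. The rows for $\kw{fork}$, $\kw{join}$,
$\kw{notify}$ and $\kw{notifyAll}$ restate their contracts. For $\kw{wait}$, write
the lockset as $M+jo$ with $o\notin M$. Then $j\ge1$ and $o\in I$.
Apply~\eqref{eq:step} to $\kw{wait}$, $\kw{waiting}$ and $\kw{resume}$ in turn. The
first pays $L(M+jo)*o.\inv$ and receives $L(M)$, and the third undoes this.
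\end{proof}

\section{Verified Programs}\label{sec:programs}

\subsection{Balanced States}

Let $r^\circ$ be $r$ without its $\ls$ chunks, and put
\[
\fn{Post}_o(p)=\{(W,r)\mid(W,r^\circ)\in\fn{Share}_o(p)\}.
\]
The number $J(o)$ below is the part of the postcondition of $o$ that has not yet
been claimed by joiners.

\begin{defi}[Balanced States]
A state $\ang{h,l,\ts}$ is \emph{$n$-balanced} if there are
\begin{itemize}
\item a world $W=(\tau,I)$, where $\tau$ gives the dynamic types in $h$;
\item dyadic numbers $J(o)\in[0,1]$ for $o\in\dom h$, equal to $1$ for
  $o\notin\dom\ts$;
\item resources $r_t$ for the threads $t$, and $b_o$ for those $o\in I$ that no
  thread holds,
\end{itemize}
such that
\begin{enumerate}
\item[(i)] $(W,\,r_t+\ls(M_t))\in S_n^{\fn{Post}_t(J(t))}(\ts(t))$ for each $t$;
\item[(ii)] $(W,b_o)\in o.\inv$ for each $b_o$;
\item[(iii)] $\sum_t r_t+\sum_o b_o\le\fn{stock}$, where
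\[
\fn{stock}=\sum_{o.f\text{ in }h}\bigl(o.f\mapsto h(o).f\bigr)
+\sum_{o\in\dom h}J(o)\,\fn{join}(o)+\sum_{o\in\dom h\setminus I}\fn{fresh}(o).
\]
\end{enumerate}
It is \emph{balanced} if it is $n$-balanced for all $n$.
\end{defi}
We call the $r_t$ and $b_o$ \emph{accounts}. The stock is consistent and has no
$\ls$ chunks. So by (iii) no account has an $\ls$ chunk, and each account remains
consistent when one is added.

\subsection{Soundness of the Program Logic}

\begin{thm}[Preservation]\label{thm:pres}
If $\mathit{st}$ is $(n+1)$-balanced and $\mathit{st}\to\mathit{st}'$, then
$\mathit{st}'$ is $n$-balanced. Hence every step preserves balance.
\end{thm}
\begin{proof}
Let thread $t$ step from $x$ to $x'$. The world will only grow, and no other
thread's lockset changes. As $S_{n+1}\subseteq S_n$, conditions (i) and (ii)
persist for every account that we leave alone. For $t$, condition (i) gives an
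exchange with
\[
(W,r_t+\ls(M_t))\in X*K,\qquad K=\textstyle\bigcap_y\bigl(Y(y)\wand S_n(y)\bigr).
\]

In the first four rows of Table~\ref{tab}, $X$ implies $Y(x')$ in the world $W$,
so no account changes. For a read this uses (iii): the chunk $(o.f\mapsto d)$
occurs in the stock, so $d$ is the value actually read.

In the other rows, $X$ is a fact, or is $\own a$ for an $a$ without $\ls$ chunks,
or has the form $L(M')*X'$. In the last case $M'=M_t$, since $\ls(M_t)$ is the only
$\ls$ chunk present. So we obtain a payment $a\le r_t$, which is zero, the given
$a$, or a resource satisfying $X'$. What is left after removing $a$, and in the
last case $\ls(M_t)$, satisfies $K$.

It therefore suffices to find a receipt $a'$ satisfying $Y(x')$ in the new world,
together with the chunk of the new lockset in the last case. The account of $t$
becomes $r_t-a+a'$, and we must maintain (ii) and (iii). Unless stated otherwise,
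$a'=0$ and unused payments are discarded.

\emph{Write.} The payment $a=(o.f\mapsto d')$ occurs in the stock, so $d'$ is the
old value. Take $a'=(o.f\mapsto d)$. Both sides of (iii) change by $a'-a$.

\emph{New.} The new object $o$ is not in $O\subseteq\dom\tau$. Since $\bar d$ is
well typed, adding $o\mapsto C\ang{\bar d}$ to $\tau$ gives a world. Put $J(o)=1$
and $a'=\fn{all}(o)$. Both sides of (iii) grow by $a'$.

\emph{Commit.} We have $a=\fn{fresh}(o)+b$ with $(W,b)\in o.\inv$. By (iii),
$o\in\dom h\setminus I$. As $M\subseteq I$, also $o\notin M$. Add $o$ to $I$ and,
if no thread holds $o$, put $b_o=b$. The stock loses $\fn{fresh}(o)$, and so do
the accounts.

\emph{Lock and resume.} The lockset of $t$ changes from $M$ to $M+jo$, and
$o\in I$. If $o\in M$, nothing else is needed. Otherwise $o$ was free, because the
step was enabled. Then take $a'=b_o$ and close that account.

\emph{Unlock and wait.} Put $j=1$ for $\kw{unlock}$. The lockset of $t$ is $M+jo$.
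For $\kw{wait}$ we have $o\notin M$, so $j$ is the actual level and $x'$ is the
listed successor. In both cases the lockset becomes $M$. If $o\in M$, then $t$
still holds $o$. Otherwise $o$ becomes free and $a$ satisfies $o.\inv$, so we put
$b_o=a$.

\emph{Fork.} Since $o$ was not in the pool, $J(o)=1$ and $M_o$ is empty. Put
$r_o=a$. Then $r_o+\ls(\emptyset)$ satisfies the precondition of
$\kw{Thread}.\kw{run}$. For $o:\kw{Thread}$, the postcondition of that method
implies $\fn{Post}_o(1)$, because its first conjunct uses up the only $\ls$ chunk.
So $(W,r_o+\ls(\emptyset))\in\fn{Call}_{\kw{Thread}}(o,\kw{run},(),\Psi)$, where
$\Psi(d)=\fn{Post}_o(1)$. Theorem~\ref{thm:hoare} and Lemma~\ref{lem:call}(b),
with $\Phi=\fn{Post}_o(1)$ and $E=[\cdot]$, give (i) for the new thread.

\emph{Join.} Here $a=q\,\fn{join}(o)$, so $q\le J(o)$ by (iii). Thread $o$ has
terminated. By (i) and~\eqref{eq:share},
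\[
(W,r_o)\in\fn{Share}_o(J(o))=\fn{Share}_o(q)*\fn{Share}_o(J(o)-q).
\]
Split $r_o=a'+r_o'$ accordingly. Give $a'$ to $t$, leave $r_o'$ to $o$, and lower
$J(o)$ by $q$. Then (i) holds for $o$, and both sides of (iii) lose $a$.
\end{proof}

\begin{lem}\label{lem:init}
The initial state of a verified program is balanced.
\end{lem}
\begin{proof}
Take $I=\emptyset$, $J(\fn{main})=0$ and $r_{\fn{main}}=0$. The resource
$\ls(\emptyset)$ satisfies either permitted precondition. The proposition
$\Phi=\fn{Post}_{\fn{main}}(0)$ is the true fact $[\fn{main}:\kw{Thread}]$. Thus
$(W,0)\in K$ in~\eqref{eq:cmd} for $E=[\cdot]$, and Theorem~\ref{thm:hoare} gives~(i).
\end{proof}

The four parts of the next theorem correspond to Theorems 2.6, 2.7, 3.1 and 4.1
of~\cite{AHHH}.

\begin{thm}[Soundness]\label{thm:main}
Every state $\ang{h,l,\ts}$ reachable by a verified program has these properties.
\begin{enumerate}
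\item \emph{Null error freedom.} No head command is a field access, call,
  $\kw{lock}$ or $\kw{unlock}$ on $\Null$.
\item \emph{Partial correctness.} If $\ts(t)=(s,\kw{assert}(F);k)$, then
  $(W,r)\in\fn{Holds}(F,s)$ for a world $W$ with the dynamic types of $h$ and a
  resource $r$ whose field chunks agree with $h$ and whose lockset is $M_t$.
\item \emph{Data race freedom.} If the head command of one thread writes $o.f$,
  then the head command of no other thread reads or writes $o.f$.
\item \emph{Monitor error freedom.} A thread whose head command is $\kw{wait}$,
  $\kw{notify}$, $\kw{notifyAll}$ or $\kw{unlock}$ on $o$ holds $o$.
\end{enumerate}
\end{thm}
\begin{proof}
The state is $1$-balanced by Lemma~\ref{lem:init} and Theorem~\ref{thm:pres}. So
each unfinished thread $t$ has an exchange whose payment is satisfied by
$r_t+\ls(M_t)$.
(1)~The listed commands have no exchange when the receiver is $\Null$.
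(2)~The payment is contained in $\fn{Holds}(F,s)$, and $r_t\le\fn{stock}$.
(3)~The writer's account has amount $1$ at $o.f$, and another accessor's would have
a positive amount. The stock has only $1$.
(4)~The payment includes $L(M')$ with $o\in M'$, and $M'=M_t$.
\end{proof}

The lock-free systems of~\cite[Sections~2--3]{AHHH} have no $\LS$ formulas, not
even in the contracts of $\kw{fork}$ and $\kw{run}$. For them, delete the monitor
rows and all occurrences of $L$ and $\ls$ from the proof.

\section{Related Work}\label{sec:related}

The closest work is the original proof~\cite{AHHH,HH,HHH,Hurlin}, which we have
described following its outline in~\cite{AHHH}. We know of no other proof for this
logic. From it we keep the overall form of the invariant, in which free monitors
own their invariants and a terminated thread owns the unclaimed part of its
postcondition. Reading abstract predicates as fixed points goes back to
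Parkinson~\cite{Parkinson}.

Our general techniques are known. Vafeiadis~\cite{Vafeiadis} proves concurrent
separation logic sound with a safety predicate that counts steps. Appel and
Blazy~\cite{AppelBlazy} define triples by quantifying over continuations and
frames. Putting the postcondition under a wand is the backward style of Ishtiaq
and O'Hearn~\cite{IO}, familiar from Iris~\cite{Iris}. Iris also uses persistent
propositions, and fractional ones satisfying laws like~\eqref{eq:share}. Executing
a program by consuming and producing assertions is central to Featherweight
VeriFast~\cite{FVF}. Jacobs~\cite{Jacobs} uses real combinations of chunks, with
essentially our notion of consistency and an inequality like (iii), for a small
language without magic wands.

Semantic soundness proofs for storable, non-reentrant locks are due to Gotsman et
al.~\cite{Gotsman} and Hobor et al.~\cite{Hobor}. A general framework such as
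Views~\cite{Views} or Iris could presumably be instantiated for the present logic.
One would still have to interpret its types, predicates and dispatch, and verify
its monitor and join protocols, in addition to relying on the framework's
metatheory. Those tasks make up most of the proof given here.

\section{Conclusion}\label{sec:concl}

The soundness proof divides at Table~\ref{tab}. Theorem~\ref{thm:hoare} takes the
Hoare rules to the table without mentioning other threads. Theorem~\ref{thm:pres}
takes the table to the operational semantics without inspecting a derivation. The
simplifications specific to this logic come from three choices. Initialization is
part of a growing world, so stability is automatic. The join table occurs only in
the invariant, so formulas cannot observe it. Locksets stay outside the stock, so
they cannot migrate between threads. The proof has not been machine-checked.

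\appendix
\section{Counterexamples to the Printed Statements}\label{app}

This appendix uses the definitions of~\cite{AHHH} as printed. The proof above does
not depend on it.

\subsection{Null Receivers}
Let class $C$ define $\inv$ as $\kw{false}$ and declare the axiom
$\This.\inv@C\wand\kw{false}$, which (Open/Close) proves. Since $\Null$ has type
$C$, the unguarded (Class) axiom gives $\Null.\inv@C\wand\kw{false}$. With (Null
Receiver) we derive $\kw{false}$, and can then verify a null dereference. In the
main command, (Open/Close) with the receiver $\Null$ gives the same contradiction.

\subsection{Derivations Are Not Preserved}
Let $\kw{Node}$ be a class with one parameter of type $\kw{Object}$. Consider this
verified method, with logical parameter $\alpha$ and trivial contract:
\[
\ang{\kw{Object}\ \alpha}\ \kw{void}\ m(\kw{Node}\ang\alpha\ \imath)\
\{\ \kw{Node}\ang\alpha\ \ell;\ \ell=\imath;\ \Null\ \}.
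\]
A call with an argument $o$ of type $\kw{Node}\ang\Null$ is verified by taking
$\alpha=\Null$. The call step substitutes $o$ for $\imath$ and leaves $\alpha$ in
place. A derivation for the resulting command needs
$\Gamma\vdash o:\kw{Node}\ang\alpha$. But rule (Env) of~\cite[Appendix~A.5]{AHHH}
forces $\Gamma(o)$ to contain no variables, so this is not derivable. Hence the
printed preservation theorem fails, whichever forcing relation is used.

\subsection{The Forcing Relation Is Not Stable}
In the printed model, compatible augmented heaps have the same initialized set
$I$, and fresh sets are disjoint from $I$. Consider
\[
A=(o.\kw{fresh}\wand\kw{false})\wand o.\kw{fresh}.
\]
If $o\notin I$, the antecedent holds only in augmented heaps where $o$ is fresh,
so $A$ holds. If $o\in I$, the antecedent always holds and $o.\kw{fresh}$ never
does, so $A$ fails. Thus $A$ expresses $o\notin I$, although it does not mention
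$\kw{initialized}$.

For an object $o$ of class $\kw{Object}$, the command
\[
o.\kw{commit};\ \kw{assert}(A*o.\kw{initialized});\ \Null
\]
has a derivation from the satisfiable precondition
$\LS(\kw{nil})*o.\inv*o.\kw{fresh}*A$, by framing $A$ around the commit. After one
step, any precondition must entail $A*o.\kw{initialized}$, which is unsatisfiable.
So soundness of logical consequence and preservation cannot both hold for that
model.

\end{document}
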